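\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tO}{\widetilde O}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Spiral growth and lifetime of solitons trapped by a periodic external force within the modified Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a soliton of the modified Korteweg--de Vries (mKdV) equation driven by a sinusoidal force of small amplitude $\epsilon$ and constant speed. The adiabatic theory predicts closed orbits in the amplitude--position plane, whereas published simulations show unstable spirals. We prove that the orbits of the full equation do spiral outward, and we obtain the law of their growth in closed form. The cause is a weak shelf, which the soliton emits although its mass does not depend on its amplitude. Oscillations of finite size grow on the time scale $\epsilon^{-2}$. The steady trapped wave is an unstable focus with an explicit growth rate of order $\epsilon^3$, whose coefficient vanishes at exactly one wavenumber. For every wavenumber, a soliton launched at the adiabatic center reaches the edge of its well after a time asymptotic to an explicit multiple of $\epsilon^{-3}$.
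\end{abstract}

\section{Introduction}
Forced equations of Korteweg--de Vries (KdV) type describe long waves excited near resonance by topography or by a moving pressure field \cite{Akylas,GS,Wu}. When the force is weak, the amplitude and position of a soliton obey a planar dynamical system, whose centers represent trapped waves. Such systems are known for the KdV equation \cite{GPT,ES}, the Gardner equation \cite{GP,FPG} and the mKdV equation \cite{FP}. Spatially periodic forces were considered in \cite{Malomed,GMT,FPG}.

For the KdV equation, Grimshaw et al.\ \cite{GPT} found formally that the second approximation turns the center into an unstable focus; see also \cite{ES}, and \cite{CW} for the stability of exact forced waves. For the mKdV equation with a sinusoidal force, Flamarion, Pelinovsky and Melnikov \cite{FPM} obtained the first approximation for an arbitrary wavelength. Their simulations gave unstable spirals in place of the predicted closed orbits, and they proposed higher-order terms or viscosity as possible remedies. The mKdV case is degenerate: all solitons of one polarity have the same mass, so the usual shelf \cite{KN} is absent. Rigorous modulation theory is available for the mKdV equation with a slowly varying coefficient \cite{DJ,HPZ}, but the reduced dynamics there is Hamiltonian and does not describe a spiral.

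The purpose of this work is to remove the disagreement found in \cite{FPM}. We derive the growth law of the spiral and prove that it holds for the partial differential equation up to times of order $\epsilon^{-3}$, that is, over about $\epsilon^{-5/2}$ oscillations. We then compute the lifetime of the soliton for the initial data used in \cite{FPM}, and the growth rate at the steady trapped wave. No viscosity is needed. To our knowledge these results are new even at the formal level.

Several of the tools are borrowed. The periodic background is subtracted as in \cite{Malomed}, and the shelf is found from the mass balance as in \cite{KN}. Deforming the soliton family to high order was used for the sine-Gordon equation in \cite{Mashkin}. The remainder is controlled by combining a weighted norm with the energy, a method of Pego and Weinstein \cite{PW} that was applied to a forced KdV equation in \cite{WH}.

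Section 2 sets out the model. Section 3 contains the asymptotic expansion and its energy balance, and Section 4 the theorems for the full equation. Section 5 concludes.

\section{The mathematical model}
In the frame of a force moving at constant speed, the equation is
\begin{equation}\label{fmkdv}
U_t+\Delta U_x+6U^2U_x+U_{xxx}=\epsilon f_x,\qquad f=A\sin qx,
\end{equation}
with $\epsilon,A,q>0$. Trapping requires $\Delta=-a_0^2<0$. The adiabatic system of \cite{FPM} for the amplitude $a$ and position $x$ reads
\begin{equation}\label{adiabatic}
\dot a=\epsilon\pi Aq\cos(qx)\sech\frac{\pi q}{2a},\qquad \dot x=\Delta+a^2,
\end{equation}
and has a center at $x=\pi/2q$, $a=a_0$. We move the origin to this point and measure $U,x,t$ in units of $a_0,a_0^{-1},a_0^{-3}$. Then
\[
U_t=(-U_{xx}+U-2U^3+\delta^2\cos kx)_x,\qquad \delta^2=\frac{\epsilon A}{a_0^3},\quad k=\frac q{a_0}.
\]
Throughout, $k>0$ is fixed and $\delta$ is small.

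By the implicit function theorem, $-b''+b-2b^3+\delta^2\cos kx=0$ has a small even $2\pi/k$-periodic solution, analytic in $\delta^2$, with
\[
b=-\delta^2B+O(\delta^6),\qquad B(x)=\frac{\cos kx}{1+k^2}.
\]
The localized field $u=U-b$ satisfies
\begin{equation}\label{pde}
u_t=\mu[u]_x,\qquad \mu[u]=-u_{xx}+u-2u^3-6bu^2-6b^2u,
\end{equation}
and conserves the energy
\[
E=\int e[u]\,dx,\qquad e[u]=\tfrac12u_x^2+\tfrac12u^2-\tfrac12u^4-2bu^3-3b^2u^2 .
\]
The constant-speed simulations of \cite{FPM} use \eqref{pde} with $b$ replaced by $-\delta^2B$ and the $b^2$ term omitted. All statements and proofs below apply unchanged to that equation.

We take initial data with $u$ and $e^{x/2}u$ in $H^\infty(\mathbb R)$. The standard energy method \cite{Kato}, which is unaffected by smooth periodic coefficients, gives a unique solution in this class as long as the $H^2$ norm is bounded. An $H^1$ bound is enough for this. Indeed, write \eqref{pde} as $u_t+u_{xxx}+N(x,u)_x=0$. In the time derivative of $\int(u_{xx}^2-\frac53N_uu_x^2)$ the terms $(N_u)_xu_{xx}^2$ cancel, and the others are at most $C(\|u\|_{H^1})(1+\|u_{xx}\|_{L^2}^2)$.

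Let $Q_c(y)=\sqrt c\sech(\sqrt c\,y)$, $Q=Q_1$, and
\[
L=-\partial_y^2+1-6Q^2,\qquad \Lambda=\partial_cQ_c|_{c=1}=\tfrac12(yQ)',\qquad \varphi=1-2Q^2 .
\]
With $\langle v,w\rangle=\int vw\,dy$, we have
\begin{equation}\label{ids}
LQ'=0,\quad L\Lambda=-Q,\quad L\varphi=1,\quad \langle\Lambda,Q\rangle=\tfrac12,\quad \langle Q',yQ\rangle=-1,\quad \int Q_c\,dy=\pi .
\end{equation}
Put $\|v\|_*=\|e^{y/2}v\|_{H^1}$. We use the following result of \cite[Theorems 4.1 and 4.2]{PW}. There is $\nu>0$ such that, if $\langle v,Q\rangle=\langle v,yQ\rangle=0$, then for $t>0$
\begin{equation}\label{PW}
\|e^{t\partial_yL}v\|_*\le Ce^{-2\nu t}\min\big(\|v\|_*,\ t^{-1/2}\|e^{y/2}v\|_{L^2}\big).
\end{equation}

The results involve the following functions of $k$, where $\theta=\pi k/2$:
\begin{equation}\label{constants}
\begin{gathered}
\omega^2=2\pi k^2\sech\theta,\qquad \sigma=\frac{2\pi k^2}{\sinh\theta},\qquad \gamma=\frac{\sigma^2k^2}{2\omega^2}=\frac{\pi k^4\cosh\theta}{\sinh^2\theta},\\
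\kappa=\pi\sech\theta\,(4-3\theta\coth\theta),\qquad \rho=\pi\sech\theta\,\Big(\frac2{1+k^2}+\theta\tanh\theta\Big).
\end{gathered}
\end{equation}
All are positive except $\kappa$, which has a single zero $k_*\approx0.66$.

\section{Asymptotic results}
We denote the soliton position by $X$ and its squared amplitude by $1+\delta P$. Fix an integer $n\ge20$ and a large $R$, and let $|P|\le R$. Put $\ell=\log^2\delta$. The symbol $\tO$ means $O$ up to a fixed power of $\ell$, and \emph{negligible} means smaller than every power of $\delta$. Constants may depend on $k,n,R$, but not on $\delta$ or $t$.

\subsection{Soliton profile to arbitrary order}
We look for $u=W(y,X,P)$, where $y=x-X$, with
\begin{equation}\label{reduced}
\dot X=\delta P,\qquad \dot P=\delta F(X,P).
\end{equation}
Writing $D=P\partial_X+F\partial_P$ and $b=b(y+X)$, the residual in \eqref{pde} is
\begin{equation}\label{res}
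\mathcal R=\delta DW-\delta PW_y-\mu[W]_y .
\end{equation}
Let $\mathcal Y$ be the class of smooth functions each of whose derivatives is $O((1+|y|)^m\min(1,e^{-y}))$ for some $m$. This class allows a tail behind the soliton.

\begin{lemma}\label{solve}
If $s\in\mathcal Y$ and $\langle s,Q\rangle=0$, there is a unique $v\in\mathcal Y$ with $(Lv)'=s$ and $\langle v,yQ\rangle=0$. If $s$ is odd, $v$ is even. If $s$ decays exponentially at $-\infty$, then $v\to-\int s\,dy$ and $v'\to0$ exponentially there.
\end{lemma}
\begin{proof}
The function $w=-\int_y^\infty s$ lies in $\mathcal Y$, and $\langle w,Q'\rangle=0$. Let $Z$ be the even solution of $LZ=0$ with $Q'Z'-Q''Z=1$; it grows like $e^{|y|}$. Then
\[
v=Q'\int_0^yZw+Z\int_y^\infty Q'w
\]
solves $Lv=w$. It lies in $\mathcal Y$, because the last integral also equals $-\int_{-\infty}^yQ'w$. The only freedom is a multiple of $Q'$, which is fixed by $\langle v,yQ\rangle=0$. The parity statement follows from the formula. Finally, $v+\varphi\int s$ is polynomially bounded and its image under $L$ is $\int_{-\infty}^ys$, which gives the last statement.
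\end{proof}

We set
\[
W=Q+\delta P\Lambda+\sum_{j=2}^n\delta^jW_j,\qquad F=\sum_{j=0}^{n-2}\delta^jF_j .
\]
By \eqref{ids}, $\mathcal R$ vanishes at orders $1$ and $\delta$. At order $\delta^j$, $2\le j\le n$, it vanishes if
\[
(LW_j)_y=F_{j-2}\Lambda+s_j,
\]
where $s_j\in\mathcal Y$ is determined by the earlier terms. We take $F_{j-2}=-2\langle s_j,Q\rangle$ and apply Lemma~\ref{solve}. Each term is a polynomial in $P$ and a trigonometric polynomial in $kX$.

The function $b$ is even about $0$ and about $\pi/k$. At $(X,P)=(0,0)$ and $(\pi/k,0)$, induction therefore shows that $s_j$ is odd, so that
\begin{equation}\label{sym}
F_{j-2}=0\quad\text{and}\quad W_j\text{ is even in }y\quad\text{at these two points.}
\end{equation}
In particular, $W_j$ decays exponentially in both directions there.

Finally, we multiply $W-Q$ by a smooth cutoff equal to $1$ for $y\ge-\ell-1$ and to $0$ for $y\le-\ell-2$, and keep the name $W$. Since $e^{-\ell/2}$ is negligible,
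\begin{equation}\label{Wbounds}
\|W-Q\|_{H^1}+\|W-Q\|_*\le C\delta,\qquad \|\mathcal R\|_*\le C\delta^{n+1}.
\end{equation}
The last bound also holds for the first derivatives of $\mathcal R$ in $y,X,P$. Moreover, $\mathcal R=\tO(\delta^{n+1})$ in $L^1(-\ell,\infty)$.

\subsection{The pendulum and the shelf}
On $y\ge-\ell$ the first terms have the form
\[
W=Q_{1+\delta P}+\delta^2V(y,X)+\delta^3PV_1(y,X)+\cdots,\qquad F=F_0(X)+\delta PF^1(X)+\cdots,
\]
where, with $B=B(y+X)$,
\begin{align}
LV&=\tfrac12F_0\,yQ-6BQ^2,\label{V}\\
\big(LV_1+V-12Q\Lambda(V-B)\big)_y&=F^1\Lambda+F_0\,\partial_c^2Q_c|_{c=1}+V_X.\label{V1}
\end{align}
The function $V$ decays exponentially in both directions. We use the identities
\[
(1-\partial_y^2)B=\cos k(y+X),\qquad 2Q^3=(1-\partial_y^2)Q,\qquad 3Q^2\varphi=-(1-\partial_y^2)Q^2,
\]
\[
\int Q\cos ky\,dy=\pi\sech\theta,\qquad S(k):=\int Q^2\cos ky\,dy=\frac{2\theta}{\sinh\theta}=\frac\sigma{2k}.
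\]
Pairing \eqref{V} with $Q'$, $\varphi$ and $\Lambda$ in turn gives
\begin{equation}\label{three}
F_0=-\frac{\omega^2}k\sin kX,\qquad \int V\,dy=\frac\sigma k\cos kX,\qquad 2\langle V,Q\rangle=2\langle B,3Q^3+y(Q^3)'\rangle=\rho\cos kX .
\end{equation}
Thus \eqref{reduced} is, to leading order, the pendulum contained in \eqref{adiabatic}. Its energy is
\[
H(X,P)=\tfrac12P^2+\frac{\omega^2}{k^2}(1-\cos kX),
\]
and its separatrix lies at $H=h_s:=2\omega^2/k^2$.

The second formula in \eqref{three} shows that the mass of the deformed soliton depends on its position. A moving soliton must therefore leave a shelf. Indeed, the first two terms on the right of \eqref{V1} have zero integral, so Lemma~\ref{solve} gives
\begin{equation}\label{shelf}
V_1\to\sigma\sin kX\quad\text{exponentially as }y\to-\infty .
\end{equation}

This shelf vanishes at $X=0$, so near the center we also need the mass of $V_1$. Define
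\[
\chi=\tfrac12y\varphi'-\varphi,\qquad \psi=y\varphi-2\tanh y .
\]
Direct calculation gives
\[
L\chi=-(1-12Q\Lambda)\varphi,\qquad (L\psi)'=\varphi,\qquad \langle\psi,yQ\rangle=\int(y^2Q''+2yQ')\,dy=0 .
\]
At $X=0$, equations \eqref{V} and \eqref{V1} yield $LV=-6BQ^2$, $LV_X=-\frac12\omega^2yQ-6B'Q^2$, and
\[
LV_1=-(1-12Q\Lambda)V-12Q\Lambda B+\tfrac12F^1yQ-\int_y^\infty V_X .
\]
Pairing the last equation with $\varphi$, we obtain
\begin{align*}
\int V_1\,dy&=\langle\chi,LV\rangle-12\langle Q\Lambda\varphi,B\rangle-\langle\psi,LV_X\rangle\\
&=-\langle 6Q^2\chi+12Q\Lambda\varphi+(6Q^2\psi)',B\rangle
=-\langle(1-\partial_y^2)(\chi+\psi'),B\rangle .
\end{align*}
Since $\chi+\psi'=-3y(Q^2)'-2Q^2$, this is
\begin{equation}\label{massV1}
\int V_1(y,0)\,dy=-(S+3kS')=-S\,(4-3\theta\coth\theta)=-\frac{\sigma k\kappa}{\omega^2}.
\end{equation}

\subsection{Energy balance}
The mass and energy carried with the soliton are
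\[
\mathcal M(X,P)=\int_{-\ell}^\infty W\,dy,\qquad \mathcal E(X,P)=\int_{-\ell}^\infty e[W]\,dy .
\]
Set $\mathcal H=2\delta^{-2}(\mathcal E(0,0)-\mathcal E)$ and $r=\sqrt H$. For $|X|\le\pi/k$, the quantity $r$ is comparable to $|X|+|P|$. By \eqref{sym}, the coefficients of $D$ are $O(r)$, and $F-F_0=O(\delta r)$.

\begin{proposition}\label{balance}
We have $\mathcal H=H+\tO(\delta)$ in $C^3$, $\nabla\mathcal H(0,0)=\tO(\delta^{n-1})$, and
\begin{equation}\label{flux}
D\mathcal H=\delta^3\sigma^2(P-\delta\kappa)^2\sin^2kX+\tO\big(\delta^4r^2(r+\delta)^2+\delta^{n-2}\big).
\end{equation}
\end{proposition}
\begin{proof}
Since $Q$ is a critical point of the unforced energy,
\[
\mathcal E=\tfrac23+\tfrac12\delta^2P^2\langle L\Lambda,\Lambda\rangle+2\delta^2\langle B,Q^3\rangle+\tO(\delta^3)
\]
in $C^3$. This gives the first claim.

At $(0,0)$, equation \eqref{res} gives $\mu[W]=\tO(\delta^{n+1})$ on $y\ge-\ell$. The first derivatives of $\mathcal E$ consist of the integrals of $\mu W_X$ or $\mu W_P$, a boundary term containing $W_y(-\ell)$, and, for the $X$ derivative, the integral of $-2b'W^3-6bb'W^2$. By \eqref{sym} the boundary term is negligible, and the last integrand is odd and exponentially decaying. This gives the second claim.

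The operator $\partial_t:=\delta(D-P\partial_y)$ annihilates $b(y+X)$, and $\partial_tW=\mu_y+\mathcal R$. Hence
\[
\partial_te=\big(\tfrac12\mu^2+W_y\,\partial_tW\big)_y+\mu\mathcal R .
\]
Integrating these two identities over $y>-\ell$, we find, up to $\tO(\delta^{n+1})$,
\begin{equation}\label{two}
\delta D\mathcal M=-\big(\mu+\delta PW\big)\big|_{y=-\ell},\qquad
\delta D\mathcal E=-\big(\tfrac12\mu^2+W_y\,\partial_tW+\delta Pe\big)\big|_{y=-\ell}.
\end{equation}
Near $y=-\ell$, \eqref{shelf} gives $W=\delta^3\sigma P\sin kX+\delta^4w$ up to negligible terms. Here $w$ and $w_y$ are $\tO(1)$ together with their $(X,P)$ derivatives, and by \eqref{sym} they are negligible at $(0,0)$. So at $y=-\ell$, up to negligible terms,
\begin{equation}\label{tail}
W=\tO(\delta^3r(r+\delta)),\qquad W_y=\tO(\delta^4r),\qquad \partial_tW=\tO(\delta^4r(r+\delta)).
\end{equation}
Next, in $C^1$,
\[
\mathcal M=\pi+\delta^2\frac\sigma k\cos kX+\delta^3P\,m_1(X)+\tO(\delta^4),\qquad m_1=\int_{-\ell}^\infty V_1\,dy=\tO(1),
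\]
and $m_1(0)$ is given by \eqref{massV1} up to a negligible error. Therefore
\[
D\mathcal M=-\delta^2\sigma P\sin kX+\delta^3F_0\,m_1(0)+\tO(\delta^3r(r+\delta)).
\]
The first identity in \eqref{two} now gives
\[
\mu|_{y=-\ell}=\delta^3\sigma(P-\delta\kappa)\sin kX+\tO\big(\delta^4r(r+\delta)+\delta^{n+1}\big).
\]
By \eqref{tail}, the terms $W_y\partial_tW$ and $\delta Pe$ are $\tO(\delta^7r^2(r+\delta)^2)$. The second identity in \eqref{two} yields \eqref{flux}.
\end{proof}

The sign in \eqref{flux} explains the spiral. The center is a maximum of the soliton energy $\mathcal E$, and the shelf carries away the positive flux $\mu^2/2$. Radiation therefore acts on the pendulum as a negative friction.

\section{Results for the full equation}
\subsection{Validity of the reduced system}
Consider initial data
\begin{equation}\label{data}
u(x,0)=Q_{1+\delta P_0}(x-X_0)+g(x-X_0),\qquad |P_0|\le R-1,\qquad \|g\|_{H^1}+\|g\|_*\le R\delta^2,
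\end{equation}
and put
\[
\widehat P=P_0+2\delta^{-1}\langle g,Q\rangle-\delta\rho\cos kX_0,\qquad h_0=H(X_0,\widehat P).
\]

\begin{proposition}\label{valid}
For small $\delta$ there are $C^1$ functions $X(t),P(t)$ with $(X(0),P(0))=(X_0,\widehat P)+O(\delta^2)$ and the following properties. As long as $|P(t)|\le R$, the solution of \eqref{pde}, \eqref{data} exists, and $\eta=u(y+X,t)-W(y,X,P)$ satisfies
\begin{gather}
\|\eta\|_{H^1}\le C\delta,\qquad \|\eta\|_*\le C(\delta^2e^{-\nu t}+\delta^{n+1}),\label{eta}\\
|\dot X-\delta P|+|\dot P-\delta F(X,P)|\le C(\delta^2e^{-\nu t}+\delta^n).\label{mod}
\end{gather}
\end{proposition}
\begin{proof}
We define $X,P$ by $\langle\eta,Q\rangle=\langle\eta,yQ\rangle=0$. For small $\eta$, the derivatives of $\eta$ with respect to $X$ and $\delta P$ are close to $Q'$ and $-\Lambda$. By \eqref{ids} the implicit function theorem applies uniformly in $\delta$.

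At $t=0$ the trial values $(X_0,P_0)$ give $\eta=g-\delta^2V+O(\delta^3)$ in the weighted norm. Hence $X(0)-X_0=O(\delta^2)$ and
\[
\delta(P(0)-P_0)=2\langle g-\delta^2V,Q\rangle+O(\delta^3).
\]
With \eqref{three} this gives the stated initial values. Also $\|\eta(0)\|_*=O(\delta^2)$ and $\|\eta(0)\|_{H^1}=\tO(\delta^2)$.

We work on the maximal interval on which $|P|\le R$, $\|\eta\|_{H^1}\le\delta^{1/2}$ and $\|\eta\|_*\le\delta$. With $v=W-Q+\eta$,
\[
E=\tfrac23+\tfrac12\|v\|_{H^1}^2-3\int Q^2v^2\,dy+O(\delta^2+\|v\|_{H^1}^3).
\]
At $t=0$ this is $\frac23+O(\delta^2)$. Since $Q^2\le Ce^y$, we have $\int Q^2v^2\le C\|v\|_*^2\le C\delta^2$. Conservation of $E$ gives $\|v\|_{H^1}\le C\delta$, and so $\|\eta\|_{H^1}\le C\delta$.

Let $\xi_1=\dot X-\delta P$ and $\xi_2=\delta(\dot P-\delta F)$. Then
\begin{equation}\label{etaeq}
\eta_t=(L\eta)_y+\big((\beta+\xi_1)\eta\big)_y+\xi_1(W_y-W_X)-\xi_2\,\delta^{-1}W_P-\mathcal R,
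\end{equation}
where $\beta=\delta P-6(W^2-Q^2)-6W\eta-2\eta^2-6b(2W+\eta)-6b^2$. Because $H^1$ is an algebra, $\|\beta\eta\|_*\le C\delta\|\eta\|_*$. In the weighted norm, $W_y-W_X=Q'+O(\delta)$ and $\delta^{-1}W_P=\Lambda+O(\delta)$.

By \eqref{ids}, $(L\eta)_y$ is orthogonal to $Q$ and $yQ$, and so is $\eta_t$. Pairing \eqref{etaeq} with these two functions gives
\begin{equation}\label{xi}
|\xi_1|+|\xi_2|\le C(\delta\|\eta\|_*+\delta^{n+1}).
\end{equation}
The sum of the terms following $(L\eta)_y$ in \eqref{etaeq} is also orthogonal to $Q$ and $yQ$. Its weighted $L^2$ norm obeys the bound in \eqref{xi}. Hence \eqref{PW} gives
\[
\|\eta(t)\|_*\le C\delta^2e^{-2\nu t}+C\int_0^t\frac{e^{-2\nu(t-t')}}{\sqrt{t-t'}}\big(\delta\|\eta(t')\|_*+\delta^{n+1}\big)\,dt'.
\]
Divide by $\delta^2e^{-\nu t}+\delta^{n+1}$, take the supremum in time, and absorb the term containing $\delta\|\eta\|_*$. This proves \eqref{eta}, and \eqref{xi} gives \eqref{mod}. The bounds \eqref{eta} are stronger than those defining the interval, so the interval can end only when $|P|=R$.
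\end{proof}

\subsection{The spiral and the lifetime of a trapped soliton}
Let $\av_h$ denote the time average over an orbit $H=h$ of the pendulum $X'=P$, $P'=F_0(X)$. Define
\begin{equation}\label{Gamma}
\Gamma(h)=\sigma^2\av_h\big((P^2+\delta^2\kappa^2)\sin^2kX\big).
\end{equation}
The averages of $P^2\sin^2kX$ and $\sin^2kX$ are smooth in $h\ge0$ away from $h_s$, and positive for $h>0$. For small $h$ they equal $k^2h^2/2\omega^2+O(h^3)$ and $k^2h/\omega^2+O(h^2)$. Thus
\begin{equation}\label{small}
\Gamma(h)=\gamma h\,(h+2\delta^2\kappa^2)\,(1+O(h)).
\end{equation}
The next theorem states that the soliton follows the law $\dot h=\delta^4\Gamma(h)$, both when it is trapped and when it passes over the crests of the force.

\begin{theorem}\label{spiral}
Fix $c_0,h_1>0$, and take $R$ with $R^2>2\max(h_1,h_s)+4$. Suppose that the data \eqref{data} satisfy $h_0\le h_1-c_0$ and one of the conditions
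\[
\text{(i) } h_0\ge c_0\delta^2 \text{ and } h_1<h_s,\qquad\qquad \text{(ii) } h_0\ge h_s+c_0 .
\]
For small $\delta$, the energy $h(t)=H(X(t),P(t))$ reaches $h_1$ at a finite first time $T$. On $0\le t\le T$ the bounds \eqref{eta} and \eqref{mod} hold, and
\begin{equation}\label{law}
\int_{h_0}^{h(t)}\frac{dh}{\Gamma(h)}=\delta^4t+\tO(\delta/h_0).
\end{equation}
\end{theorem}
At $t=T$ the integral is comparable to $1/h_0$, so the relative error is $\tO(\delta)$.

\begin{proof}
We argue as long as $h(t)$ lies in $[h_0/2,h_1]$ in case (i), or in $[h_0-c_0/2,h_1]$ in case (ii). In this range $r\ge c\delta$, and the pendulum period $\Theta(h)$ is bounded above and below. Also $\Gamma$ is comparable to $h^2$, and $|\Gamma'|\le Ch$. Proposition~\ref{balance} gives $\mathcal H=H(1+\tO(\delta))$.

We have $h(0)=h_0(1+O(\delta))$, and by \eqref{mod}
\[
|\dot h|\le C\delta^2h+C\sqrt h\,(\delta^2e^{-\nu t}+\delta^n).
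\]
So $h$ changes by a factor $1+O(\delta)$ on any time interval of length $O(1/\delta)$.

Put $t_0=\ell$ and $t_{i+1}=t_i+\Theta(h(t_i))/\delta$. For $t\ge t_0$ the exponential in \eqref{mod} is negligible. Since $F-F_0=O(\delta r)$, Gronwall's inequality shows that on $[t_i,t_{i+1}]$ the point $(X,P)$ stays within $O(\delta r)$ of the pendulum orbit with the same starting point. A displacement of this size changes $(P-\delta\kappa)^2\sin^2kX$ by $O(\delta r^4)$. The cross term $2\delta\kappa P\sin^2kX$ has zero average in case (i), being a total derivative on a closed orbit, and it is $O(\delta)$ in case (ii). Therefore \eqref{flux} and \eqref{mod} give
\[
\mathcal H(t_{i+1})-\mathcal H(t_i)=\delta^4(t_{i+1}-t_i)\,\Gamma(h(t_i))\,(1+\tO(\delta)).
\]
The sequence $\mathcal H(t_i)$ thus increases by amounts bounded below. Hence $h$ never reaches the lower end of the range, and it reaches $h_1$ in finite time. Dividing by $\Gamma$ and summing,
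\[
\int_{\mathcal H(t_0)}^{\mathcal H(t_i)}\frac{dh}{\Gamma(h)}=\delta^4(t_i-t_0)(1+\tO(\delta)).
\]
The left side is $O(1/h_0)$. Changing its limits by factors $1+\tO(\delta)$ costs $\tO(\delta/h_0)$, and changing the time by $O(1/\delta)$ costs $O(\delta^3)$. This proves \eqref{law}.
\end{proof}

The simulations in \cite{FPM} start from the unperturbed soliton at the center of \eqref{adiabatic}. This is not a steady state: its effective initial velocity is $\widehat P=-\delta\rho\ne0$.

\begin{corollary}\label{life}
Let $u(x,0)=\sech x$. For every $k>0$ and every fixed $h_1\in(0,h_s)$,
\begin{equation}\label{T}
T=\delta^{-6}\big(\mathcal C(k)+\tO(\delta)\big),\qquad \mathcal C(k)=\frac1{2\gamma\kappa^2}\log\Big(1+\frac{4\kappa^2}{\rho^2}\Big),
\end{equation}
with $\mathcal C(k_*)=2/(\gamma\rho^2)$. The soliton stays in the well $|X|<\pi/k$ up to time $T$. By the time $T+\tO(\delta^{-4})$ it has either left the well or come within $\delta^{n-2}$ of a saddle point $(\pm\pi/k,0)$.
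\end{corollary}
\begin{proof}
Here $h_0=\delta^2\rho^2/2$. By \eqref{small},
\[
\int_{h_0}^{h_1}\frac{dh}{\Gamma}=\int_{h_0}^\infty\frac{dh}{\gamma h(h+2\delta^2\kappa^2)}+O(|\log\delta|)=\delta^{-2}\mathcal C(k)+O(|\log\delta|),
\]
and \eqref{law} gives \eqref{T}. The soliton cannot leave the well while $h\le h_1<h_s$.

Suppose that neither alternative occurs during a time $C_1\delta^{-4}|\log\delta|$ after $T$. Then $h\le h_s+1$ except possibly during a final time $O(1/\delta)$, since at that energy the soliton crosses the well in such a time. By \eqref{flux} and \eqref{mod},
\[
\dot{\mathcal H}=\delta^4\sigma^2P^2\sin^2kX+\tO(\delta^5),
\]
so also $h\ge h_1/2$.

In a small fixed neighborhood of a saddle, let $d\ge\delta^{n-2}$ be the distance to it, and put $I=P(X\mp\pi/k)$. By \eqref{sym} and \eqref{mod},
\[
\dot I\ge c\delta d^2\ge c'\delta(|I|+\delta^{2n-4}).
\]
Each visit to this neighborhood therefore lasts $O(\delta^{-1}|\log\delta|)$. So, for a suitable $C$, every window of length $C\delta^{-1}|\log\delta|$ contains an interval of length $1/\delta$ that starts outside the neighborhoods of the saddles. On that interval the orbit is $O(\delta)$-close to a nonconstant pendulum orbit, along which $P\sin kX\not\equiv0$. By compactness, $\mathcal H$ gains at least $c\delta^3-\tO(\delta^4)$ in each window. After $O(\delta^{-3})$ windows $h$ exceeds $h_s+1$, which is a contradiction for large $C_1$.
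\end{proof}

\subsection{The steady trapped wave}
The operator $L$ is invertible on even functions. Hence $\mu[u]=0$ has a unique even solution $u_s$ near $Q$ in $H^2$, and it is smooth and decays faster than $e^{-3|x|/4}$. By \eqref{sym}, it differs from $W^0=W(\cdot,0,0)$ by $O(\delta^{n+1})$ in $H^2$. This is the exact trapped wave. Let
\[
M=\begin{pmatrix}0&1\\F_X&F_P\end{pmatrix}\Big|_{(0,0)},\qquad \lambda=\gamma\kappa^2\delta^6=\frac{\pi^3k^4(4-3\theta\coth\theta)^2}{\sinh^2\theta\,\cosh\theta}\,\delta^6 .
\]

\begin{theorem}\label{focus}
The eigenvalues of the linearization $\delta M$ of \eqref{reduced} have real part $\lambda+O(\delta^7)$ and imaginary parts $\pm\omega\delta+O(\delta^2)$.

If $k\ne k_*$ and $\delta$ is small, $u_s$ is Lyapunov unstable in $H^1$ for \eqref{pde}. More precisely, for every sufficiently small $\alpha>0$ there is a solution with $\|u(0)-u_s\|_{H^1}\le C\alpha$ for which $\|u(t)-u_s\|_{H^1}$ reaches $\delta^{n+1}$ in finite time. Until then,
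\[
C^{-1}\delta\alpha\,e^{(\lambda-C\delta^7)t}\le\|u(t)-u_s\|_*\le C\alpha\,e^{(\lambda+C\delta^7)t}.
\]
\end{theorem}
\begin{proof}
Let $G=\operatorname{diag}(\omega^2,1)+\tO(\delta)$ be the Hessian of $\mathcal H$ at the origin. Evaluate \eqref{flux} on the circle $|z|=\delta^6$, where $z=(X,P)$. Since $n\ge20$, Taylor's formula and Proposition~\ref{balance} give
\[
z^TGMz=\delta^5\sigma^2k^2\kappa^2X^2+\tO(\delta^6|z|^2).
\]
Thus $\frac12(GM+M^TG)=\delta^5\sigma^2k^2\kappa^2\operatorname{diag}(1,0)+\tO(\delta^6)$. Multiplying by $G^{-1}$ and taking the trace, we find $\tr M=2\gamma\kappa^2\delta^5+\tO(\delta^6)$. As $\tr M$ is a polynomial in $\delta$, the error is $O(\delta^6)$. Together with $\det M=\omega^2+O(\delta)$, this proves the first statement.

Let $\mathcal A=\partial_y\mu'[W^0]$, and let $\tau_1=W_X-W_y$ and $\tau_2=W_P$ at $(0,0)$. In the weighted norm, $\tau_1=-Q'+O(\delta)$ and $\delta^{-1}\tau_2=\Lambda+O(\delta)$. Applying $\partial_X-\partial_y$ and $\partial_P$ to \eqref{res} at $(0,0)$ gives
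\[
\mathcal A(z\cdot\tau)=\delta(Mz)\cdot\tau+O(\delta^{n+1}|z|)\qquad(z\in\mathbb R^2)
\]
in the same norm, where $z\cdot\tau=z_1\tau_1+z_2\tau_2$.

Take $u(0)=u_s+\alpha\tau_1$. Write $v=u-u_s=z(t)\cdot\tau+\eta$, with $\eta$ orthogonal to $Q$ and $yQ$. While $\|v\|_{H^1}\le\delta^{n+1}$, we have $v_t=\mathcal Av+(\beta_0v)_y$, where multiplication by $\beta_0$ has norm $O(\delta^{n+1})$ on $H^1$. Therefore
\[
\eta_t=(L\eta)_y-(\dot z-\delta Mz)\cdot\tau+O(\delta\|\eta\|_*+\delta^{n+1}|z|)
\]
in weighted $L^2$, with $\eta(0)=0$. Projecting and using \eqref{PW} as in Proposition~\ref{valid}, we get
\[
\|\eta(t)\|_*\le C\delta^{n+1}\sup_{[0,t]}|z|,\qquad |\dot z-\delta Mz|\le C\delta^n\sup_{[0,t]}|z| .
\]
There is a Euclidean norm, uniformly equivalent to the usual one, in which $e^{\delta Mt}$ is a rotation multiplied by $e^{\delta t\tr M/2}$. In this norm, whenever $|z(t)|$ is at least half of its running supremum,
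\[
\frac{d}{dt}\log|z|=\lambda+O(\delta^7)>0 .
\]
By continuity, $|z|$ is increasing and this identity holds throughout. Finally, $\|v\|_*\le C|z|$, while pairing $v$ with $Q$ and $yQ$ gives $\delta|z|\le C\min(\|v\|_{L^2},\|v\|_*)$. These inequalities give the two-sided bound and force $\|v\|_{H^1}$ to reach $\delta^{n+1}$.
\end{proof}

\section{Conclusion}
We have shown that the closed orbits of \eqref{adiabatic} open into outward spirals in the forced mKdV equation, as observed in \cite{FPM}, and that their growth obeys \eqref{law}. In the original variables, the growth rate at the steady wave and the lifetime of a soliton launched at the center are, to leading order,
\[
\gamma\kappa^2\,\frac{(\epsilon A)^3}{a_0^6}\qquad\text{and}\qquad \mathcal C(q/a_0)\,\frac{a_0^6}{(\epsilon A)^3}.
\]
In contrast with the KdV case, the second approximation cannot detect the focus: by Theorem~\ref{focus}, the real parts of the eigenvalues vanish at orders $\epsilon$ and $\epsilon^2$. The lifetime coefficient $\mathcal C(k)$ grows like $k^{-6}e^{3\pi k/2}$ for large $k$, which is consistent with the nearly closed orbits reported in \cite{FPM} for short wavelengths. It also grows like $k^{-2}$ for small $k$, so the dependence on the wavelength is not monotone.

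The theorems concern fixed $k$ and $\epsilon\to0$, and we have made no quantitative comparison with simulations at finite $\epsilon$. Two questions remain open. One is the stability of the exact steady wave at $k=k_*$, where $\lambda$ vanishes although Corollary~\ref{life} still applies. The other is the case of a force with oscillating speed, where the energy is no longer conserved.

\section*{Declarations}
\subsection*{Data availability}
The work is analytical, and no data were generated.

\end{document}
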